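# Entangled SU(2) and SU(1,1) coherent states at all interaction times

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the entanglement that a Kerr-type Hamiltonian generates from two SU(2), SU(1,1) or harmonic oscillator coherent states with large number spread. The two representations may differ. Up to an error that vanishes uniformly in time, each Rényi entropy and the von Neumann entropy equal the logarithm of the number spread plus a continuous function of a planar lattice. This formula gives the shape of the entanglement dips at rational times, the limit law at a random time, and the growth at a fixed irrational time. The last is governed by the irrationality exponent, and the rate previously proposed for all irrational times fails on a set of Hausdorff dimension one. The maximum Rényi-2 entanglement is found in closed form, together with the earliest time at which it occurs. It is attained by the hexagonal lattice, and for eight and twenty-four particles by the $E_8$ and Leech lattices. Entangled squeezed states are also treated.

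## I. Introduction

A pair of qubits holds at most one ebit. Collective spins and field modes have room for much more, but the states most easily prepared in them are coherent states. It is therefore useful to know how much entanglement a simple interaction can produce from coherent states, and when.

Wang, Sanders and Pan [1] introduced entangled SU(2) and SU(1,1) coherent states, extending the oscillator case [2]. They generated these states with a Hamiltonian quadratic in the number operators and calculated their degree of entanglement. Their calculation concerns one interaction time, at which the state has Schmidt rank two and at most one ebit. They left unequal representations for future work.

At other rational times the state is still a finite sum of coherent states [3], and van Enk [4] obtained arbitrarily many ebits from such sums. The purity for two large spins was studied by Zobov [5]. Byrnes [6] found that the entropy of two spins $j$ has a dip at every rational time, a structure he named the devil's crevasse. He argued heuristically that the entropy returns to $\frac12\ln j$, to leading order, at irrational times. The value $\ln q$ at times with denominator $q$ was obtained in [6] and by Kurkjian et al. [7], by treating rotated coherent states as orthogonal. More recently Kwon, Brady and Albert [8] used a Gaussian lattice sum to determine, up to constant factors, the purity of rotor states with a badly approximable coupling.

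We give a formula for the entropy that holds at all times with vanishing error. As far as we know, neither such a formula nor the optimal entanglement has been obtained before.

Section II describes the states. Section III proves the formula. Section IV applies it to rational, irrational, random and optimal times. Section V treats squeezed states, and Section VI concludes. Appendix A contains an estimate for number distributions, and Appendix B treats any number of particles.

## II. Generation of the entangled coherent states

### A. Number distributions

Let $\mathcal N$ denote $J_z+j$ for su(2), $K_z-k$ for su(1,1), and $a^\dagger a$ for the oscillator. The SU(2), Perelomov, Barut-Girardello and oscillator coherent states have number distributions $P_n$ proportional to

$$
\binom{2j}{n}|\gamma|^{2n},\qquad \frac{\Gamma(2k+n)}{n!}|\eta|^{2n},\qquad \frac{|\eta|^{2n}}{n!\,\Gamma(2k+n)},\qquad \frac{|\alpha|^{2n}}{n!},
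\tag{2.1}
$$

respectively, with $k>0$. If $\sigma^2$ is the variance, we call $2\sqrt\pi\,\sigma$ the *width*. An SU(2) state with $|\gamma|=1$ has width $\sqrt{2\pi j}$.

The two particles may belong to different families and representations. Their distributions are $P$ and $Q$, their widths are $s_1$ and $s_2$, and

$$s=\min(s_1,s_2),\qquad r=s_2/s_1,\qquad R=s_1s_2 .$$

We take $s$ large. Outside Section V, Perelomov states are assumed to have $|\eta|\le\eta_0<1$. Constants $C$, $c$ and those in $O(\cdot)$ may depend on $\eta_0$ and on the order of an entropy or moment, but never on time.

### B. Evolution

The Hamiltonian of [1] is

$$H=\chi_1\mathcal N_1^2+\chi_2\mathcal N_2^2+\chi_3\mathcal N_1\mathcal N_2 .$$

Put $\tau=\chi_3t/2\pi$. Up to local unitaries, a product of coherent states evolves into

$$
|\Psi\rangle=\sum_{m,n}\sqrt{P_mQ_n}\,e^{-2\pi i\tau mn}|m\rangle\otimes|n\rangle .
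\tag{2.2}
$$

For $\tau=p/q$ in lowest terms, the identity

$$e^{-2\pi ipmn/q}=\frac1q\sum_{l,l'=1}^{q}e^{2\pi ip(ll'+lm+l'n)/q}$$

writes (2.2) as a superposition of $q^2$ products of coherent states. The entangled states generated in [1] have $\tau=1/2$.

Let $\rho$ be the reduced state of either particle. We study $S_\kappa=(1-\kappa)^{-1}\ln\operatorname{Tr}\rho^\kappa$ and the von Neumann entropy $S=S_1$. We allow $m,n$ to range over $\mathbb Z$. Translating $P$ or $Q$ by an integer changes (2.2) only by local unitaries.

## III. Entanglement spectrum

### A. The lattice

To the time $\tau$ we associate the lattice

$$
\Lambda_\tau=\{(u/s_1,\ s_2(u\tau-v)):u,v\in\mathbb Z\},
\tag{3.1}
$$

whose cell has area $r$.

Let $w_1,w_2$ be probability densities in the Schwartz class, and write $\hat w(\xi)=\int w(x)e^{-2\pi ix\xi}dx$. Except in Section V, both densities are

$$w(x)=\sqrt2\,e^{-2\pi x^2},\qquad \hat w(\xi)=e^{-\pi\xi^2/2}.$$

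For any planar lattice $\Lambda$, with points $z=(a,b)$, and any real $x$, define a matrix on $\ell^2(\Lambda)$ by

$$
M_x(z,z')=\sqrt{w_1(x+a)}\;\hat w_2(b-b')\,\sqrt{w_1(x+a')} .
\tag{3.2}
$$

This is a Gram matrix of weighted exponentials in $L^2(w_2)$, so it is positive. Similar systems of exponentials occur in sampling on quasicrystals [9]. Each absolute row sum is bounded by the sum of a fixed rapidly decreasing function over a translate of $\Lambda$. Hence $\|M_x\|$ is bounded, uniformly in $x$ and locally uniformly in $\Lambda$.

Define a compactly supported probability measure $F_\Lambda$, with no mass at zero, by

$$
\int f\,dF_\Lambda=\int_{\mathbb R}\langle0|M_xf(M_x)|0\rangle\,dx,
$$

and set

$$
\Phi_\kappa(\Lambda)=\frac1{1-\kappa}\ln\int\lambda^{\kappa-1}dF_\Lambda,\qquad \Phi_1(\Lambda)=-\int\ln\lambda\,dF_\Lambda .
\tag{3.3}
$$

The measure is determined by its moments $Z_n=\int\lambda^{n-1}dF_\Lambda$. With $z_1=z_{n+1}=0$, these are

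$$
Z_n(\Lambda)=\sum_{z_2,\dots,z_n\in\Lambda}\int dx\prod_{i=1}^n w_1(x+a_i)\,\hat w_2(b_i-b_{i+1}).
\tag{3.4}
$$

In the Gaussian case, with $\bar a$ the mean of the $a_i$,

$$
Z_n=\frac{2^{(n-1)/2}}{\sqrt n}\sum_{z_2,\dots,z_n}\exp\Big[-2\pi\sum_i(a_i-\bar a)^2-\frac\pi2\sum_i(b_i-b_{i+1})^2\Big].
\tag{3.5}
$$

In particular,

$$
\Phi_2=-\ln\Theta,\qquad \Theta(\Lambda)=\sum_{z\in\Lambda}e^{-\pi|z|^2}.
\tag{3.6}
$$

Every $\Phi_\kappa$ is finite and continuous in $\Lambda$. Indeed, the series (3.4) converges locally uniformly, so $F_\Lambda$ is weakly continuous. For $0<\kappa<1$, Jensen's inequality gives $\langle0|M_x^\kappa|0\rangle\le w_1(x)^\kappa$. Therefore $\int\lambda^{\kappa-1}dF_\Lambda\le\int w_1^\kappa$. Using this bound with a smaller $\kappa$ gives uniform integrability at $\lambda=0$ in (3.3).

**Theorem 1.** *For every $\kappa>0$, uniformly in $\tau$,*

$$
S_\kappa=\ln s_1+\Phi_\kappa(\Lambda_\tau)+
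\begin{cases}O(s^{-\kappa}),&\kappa<1,\\ O(s^{-1}\ln s),&\kappa=1,\\ O(s^{-1}),&\kappa>1.\end{cases}
\tag{3.7}
$$

The proof has two steps. We show that the formula is exact on average for sampled profiles, and then that coherent states may be replaced by these profiles.

### B. An averaging identity

For $x,y\in[0,1]$ put

$$P^x_m=\frac1{s_1}w_1\Big(\frac{m+x}{s_1}\Big),\qquad Q^y_n=\frac1{s_2}w_2\Big(\frac{n+y}{s_2}\Big).$$

Let $\rho^{xy}$ be the unnormalized reduced state of particle 1 built from these weights. Its trace is $1+O(1/s)$, and its average trace is exactly 1. Poisson summation over $n$ gives

$$
\rho^{xy}_{mm'}=\sqrt{P^x_mP^x_{m'}}\sum_{v\in\mathbb Z}e^{2\pi iy[\tau(m-m')-v]}\,\hat w_2\big(s_2[\tau(m-m')-v]\big).
$$

Expand $\operatorname{Tr}(\rho^{xy})^n$ as an absolutely convergent sum over $m_1,\dots,m_n$ and $v_1,\dots,v_n$. The phases multiply to $\exp(-2\pi iy\sum v_i)$, so integration over $y$ imposes $\sum v_i=0$. We may then write $v_i=V_i-V_{i+1}$ uniquely with $V_1=V_{n+1}=0$. The points

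$$z_i=\big((m_i-m_1)/s_1,\ s_2[\tau(m_i-m_1)-V_i]\big),\qquad i\ge2,$$

run independently over $\Lambda_\tau$. The sum over $m_1$ and the integral over $x$ combine into the integral in (3.4). Thus

$$\iint\operatorname{Tr}(\rho^{xy})^n\,dx\,dy=s_1^{1-n}Z_n(\Lambda_\tau).$$

Compactly supported measures with equal moments coincide, so

$$
\iint\operatorname{Tr}\big[\rho^{xy}f(s_1\rho^{xy})\big]\,dx\,dy=\int f\,dF_{\Lambda_\tau}.
\tag{3.8}
$$

### C. Dependence on the input states

For a unitary $U$ and a positive operator $\varrho$, write

$$\rho[P]=\sum_mP_m\,U^m\varrho\,U^{-m}.$$

The reduced state of particle 2 has this form, with $U=e^{-2\pi i\tau\mathcal N_2}$. The reduced state of particle 1 has the same form as a function of $Q$. We can therefore change the two distributions one at a time.

When $\varrho$ is a state of finite entropy, let $E(P)$ be the entropy of $\rho[P]$. Let $H(P)$ be the Shannon entropy. The following estimates do not depend on $U$ or $\varrho$.

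**Lemma.**

(a) *If probability distributions $P,P'$ have second moments $O(s^2)$ and $\|P-P'\|_1=2\epsilon$, then $|E(P)-E(P')|\le C\epsilon\ln(s/\epsilon)$. The same holds for $H$.*

(b) *Suppose $|P_m-P'_m|\le\sum_lc_lP'_{m-l}$ with $c_l\ge0$. Then, with $\|\cdot\|_\kappa$ the Schatten norm,*

$$\big|\,\|\rho[P]\|_\kappa-\|\rho[P']\|_\kappa\big|\le\|\rho[P']\|_\kappa\sum_lc_l\qquad(\kappa>1),$$

$$\big|\operatorname{Tr}\rho[P]^\kappa-\operatorname{Tr}\rho[P']^\kappa\big|\le\operatorname{Tr}\rho[P']^\kappa\sum_lc_l^\kappa\qquad(\kappa<1).$$

(c) *For probability distributions $P,B$ of finite entropy, $0\le E(P*B)-E(P)\le H(P*B)-H(P)$.*

*Proof.* (a) We use the decomposition of Alicki and Fannes [10]. Write $P=(1-\epsilon)P_0+\epsilon\Delta_+$ and $P'=(1-\epsilon)P_0+\epsilon\Delta_-$ with probability distributions $P_0,\Delta_\pm$.

The entropy of a mixture exceeds the mean entropy of its components by an amount between zero and the entropy of the weights. Hence $0\le E(\Delta_\pm)-S(\varrho)\le H(\Delta_\pm)$, and

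$$|E(P)-E(P')|\le\epsilon\max_\pm H(\Delta_\pm)+\epsilon\ln(e/\epsilon).$$

The second moments of $\Delta_\pm$ are $O(s^2/\epsilon)$, so $H(\Delta_\pm)\le\ln(s/\sqrt\epsilon)+C$. For $H$, take $U$ to be the shift and $\varrho$ a basis state.

(b) With $X=\sum_lc_lU^l\rho[P']U^{-l}$ we have $-X\le\rho[P]-\rho[P']\le X$. For $\kappa>1$, take diagonal elements in an eigenbasis of the difference and use convexity. This gives $\|\rho[P]-\rho[P']\|_\kappa\le\|X\|_\kappa$, and the triangle inequality finishes the proof. For $\kappa<1$, use that $\operatorname{Tr}(\cdot)^\kappa$ is monotone and subadditive on positive operators [11].

(c) The right side is the Holevo quantity of the translates of $P$, weighted by $B$. The middle term is the Holevo quantity of their images under the channel $m\mapsto U^m\varrho U^{-m}$. This quantity is nonnegative and cannot increase under a channel. ∎

Part (c) is a relative of the classical sumset inequalities for entropy [12].

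*Proof of Theorem 1.* Appendix A shows that, after an integer translation,

$$
|P_m-P^x_m|\le Cs_1^{-2}e^{-|m|/s_1}\qquad(m\in\mathbb Z,\ 0\le x\le1),
\tag{3.9}
$$

and likewise for $Q$.

We have $P^x_m\ge c/s_1$ for $0\le m<\lceil s_1\rceil$. So (b) applies with $c_l=Cs_1^{-1}e^{-|i|}$ for $l=i\lceil s_1\rceil$, and $c_l=0$ otherwise. Replacing $P$ and then $Q$ gives, for every $x,y$ and $\kappa\ne1$,

$$\operatorname{Tr}\rho^\kappa=\big[1+O(s^{-\min(\kappa,1)})\big]\operatorname{Tr}(\rho^{xy})^\kappa .$$

Now average and apply (3.8).

For $\kappa=1$, (3.9) and (a) show that the normalized $\rho^{xy}$ has entropy $S+O(s^{-1}\ln s)$. Its trace is $1+O(1/s)$ and has average 1. The average of $-\operatorname{Tr}\rho^{xy}\ln\rho^{xy}$ is therefore $S+O(s^{-1}\ln s)$. By (3.8), this average equals $\ln s_1+\Phi_1(\Lambda_\tau)$. ∎

## IV. Degree of entanglement

### A. Rational times

For a reduced fraction $p/q$, put

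$$\nu=\sqrt{1+R^2(\tau-p/q)^2},\qquad D=\min_{p/q}\,q\nu,$$

and let

$$g(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2 .$$

**Theorem 2.** *Uniformly in $\tau$,*

$$
S=\ln\min(D,s_1,s_2)+O(1).
\tag{4.1}
$$

*If $q\nu/s\to0$, then*

$$
S=\ln q+g(\nu)+o(1).
\tag{4.2}
$$

Thus every dip has the same profile, of width $1/R$, above its floor $\ln q$. Both $q$ and $\nu$ may grow with $s$.

*Proof of (4.1).* By symmetry assume $s_1\le s_2$. We bound $S_2$ from below and $S_{1/2}$ from above.

Let $\ell$ be the shortest nonzero length in $\Lambda_\tau$. If $\ell\ge1$, then $\Theta\le C$ by a packing bound. If $\ell<1$, then $\ell=D/s_1$, and the lattice lies on parallel lines a distance $r/\ell$ apart. Summing along these lines gives $\Theta\le(1+1/\ell)(1+\ell/r)\le4/\ell$. Theorem 1 and $S\ge S_2$ now give the lower bound.

The quantity $\operatorname{Tr}(\rho^{xy})^{1/2}$ is the trace norm of the coefficient matrix in (2.2), with weights $P^x,Q^y$. Splitting this matrix into rows bounds it by $C\sqrt{s_1}$. We claim also that

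$$
\operatorname{Tr}(\rho^{xy})^{1/2}\le C\sqrt{q\nu}\qquad\text{whenever }q\nu\le s_1 .
\tag{4.3}
$$

Put $L=\lfloor s_1/(q\nu)\rfloor$, and partition the rows into progressions $I=\{m_0+ql:0\le l<L\}$. Up to row and column phases, the block $I$ has entries

$$\sqrt{P^x_mQ^y_n}\;e^{-2\pi i\epsilon_lY_n},\qquad \epsilon_l=s_2l(q\tau-p),\qquad Y_n=(n+y)/s_2,$$

where $|\epsilon_l|\le1$.

Expanding the exponential writes the block as a sum of rank-one matrices. Since $\sum_nQ^y_ne^{\pi Y_n^2}\le C$, we have $\sum_nQ_n^yY_n^{2i}\le C\,i!\,\pi^{-i}$. The trace norm of the block is therefore at most

$$C\sqrt{P^x(I)}\sum_{i\ge0}\frac{(2\sqrt\pi)^i}{\sqrt{i!}}\le C\sqrt{P^x(I)} .$$

Each $I$ has diameter less than $s_1$, so

$$\sqrt{P^x(I)}\le C(Ls_1)^{-1/2}\sum_{m\in I}e^{-|m|/s_1}.$$

Summing over $I$ gives $C\sqrt{s_1/L}$, which proves (4.3). Theorem 1, (3.8) and $S\le S_{1/2}$ now give the upper bound. ∎

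*Proof of (4.2).* The primitive lattice vector $(q/s_1,\,s_2(q\tau-p))$ has length $\ell=q\nu/s_1\to0$. Its angle to the first axis has cosine $1/\nu$. By passing to a subsequence, assume $1/\nu\to\zeta\in[0,1]$.

The lattice lines parallel to this vector are a distance $s_2/(q\nu)\to\infty$ apart. The exponent in (3.5) is a negative definite form. So in $\ell^{n-1}Z_n$ only the line through the origin survives, and the sum along it converges to a Gaussian integral.

We diagonalize this integral by the discrete Fourier transform. The eigenvalues are $2\pi[\zeta^2+(1-\zeta^2)\sin^2(\pi l/n)]$ for $1\le l<n$, and the constraint $z_1=0$ contributes a Jacobian $\sqrt n$. Hence

$$
\ell^{n-1}Z_n\to\prod_{l=1}^{n-1}\Big|\frac{1+\zeta}2-\frac{1-\zeta}2e^{2\pi il/n}\Big|^{-1}
=\frac{\zeta}{\left(\frac{1+\zeta}2\right)^n-\left(\frac{1-\zeta}2\right)^n},
\tag{4.4}
$$

with the value $2^{n-1}/n$ at $\zeta=0$.

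For $\zeta>0$, these are the moments of the law that has mass $\lambda_i$ at $\lambda_i/\zeta$, where

$$\lambda_i=\frac{2\zeta}{1+\zeta}\Big(\frac{1-\zeta}{1+\zeta}\Big)^i,\qquad i\ge0 .$$

For $\zeta=0$, they are the moments of the uniform law on $[0,2]$. All these laws have compact support, so the distribution of $\ell\lambda$ under $F_{\Lambda_\tau}$ converges weakly to them. The mean of $-\ln$ under the limit law is $g(1/\zeta)+\ln\zeta$, including its limiting value $1-\ln2$ at $\zeta=0$.

The mean of $\ell\lambda$ is bounded by (4.4). The mean of $(\ell\lambda)^{-1/2}$ is bounded by (3.8) and (4.3). The logarithm is therefore uniformly integrable, and

$$\Phi_1(\Lambda_\tau)=\ln\ell+g(\nu)-\ln\nu+o(1).$$

Substitution in (3.7) gives (4.2). ∎

At $\tau=1/2$ we recover the one ebit of [1]. For two spins with $|\gamma|=1$ and $\tau=1/(4j)$, (4.2) gives $g(\sqrt{1+\pi^2/4})$. This is 1.26 ebits, the value found numerically in [6].

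Theorem 1 can also be evaluated for denominators comparable to the widths. Let $\tau=1/q$, with $q/s_1\to a$ and $s_2/q\to b$ positive and finite. Then $\Lambda_\tau\to a\mathbb Z\times b\mathbb Z$. By Poisson summation, (3.4) factorizes as

$$Z_n=a^{1-n}\int_0^1W_{1/a}^n\int_0^1W_b^n,\qquad W_\xi(\theta)=\sum_{l\in\mathbb Z}e^{-\pi\xi^2l^2/2+2\pi il\theta}.$$

So $F_\Lambda$ is the law of $W_{1/a}(\theta)W_b(\theta')/a$, where $\theta,\theta'$ are independent with densities $W_{1/a}$ and $W_b$. Consequently

$$
S=\ln q-\int_0^1W_{1/a}\ln W_{1/a}-\int_0^1W_b\ln W_b+o(1).
\tag{4.5}
$$

### B. Irrational times

Fix an irrational $\tau$, and take two spins $j\to\infty$ with fixed nonzero $\gamma_1,\gamma_2$. Then $R$ is proportional to $j$. Write $\|q\tau\|$ for the distance from $q\tau$ to the nearest integer. The irrationality exponent $\omega\in[2,\infty]$ is the supremum of all $u$ for which $\|q\tau\|<q^{1-u}$ has infinitely many solutions. We show that

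$$
\liminf_{j\to\infty}\frac S{\ln j}=\frac1\omega,\qquad \limsup_{j\to\infty}\frac S{\ln j}=\frac12 .
\tag{4.6}
$$

Dirichlet's theorem gives $D\le\sqrt{2R}$. Hence (4.1) reads $S=\ln D+O(1)$, where $D^2=\min_q(q^2+R^2\|q\tau\|^2)$. Any large value of $R$ can be matched within a factor of two by choosing $j$.

If $u<\omega$, take $\|q\tau\|<q^{1-u}$ and $R\asymp q^u$. Then $D\le CR^{1/u}$. If $u>\omega$, then $\|q\tau\|\ge cq^{1-u}$ for all $q$, and so $D\ge(cR)^{1/u}$. This proves the first equality.

For the second, let $q_n$ be the denominator of a continued-fraction convergent, and take $R\asymp q_n^2$. Every $q<q_n$ satisfies $\|q\tau\|>1/(2q_n)$, so $D\ge c\sqrt R$.

The rate proposed in [6] therefore holds exactly when $\omega=2$, which is the case for almost every time. By the Jarník–Besicovitch theorem [13], the set $\{\omega\ge u\}$ has Hausdorff dimension $2/u$ for $u\ge2$. Thus the times with $\liminf S/\ln j\le\beta\le\frac12$ have dimension $2\beta$. The proposed rate fails on a set of dimension one.

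### C. Random times

Let $s\to\infty$ with $r\to r_0\in(0,\infty)$. The lattices $\Lambda_\tau$ trace out a long closed horocycle. Such horocycles were used in a similar way by Marklof for theta sums [14].

If $\tau$ is random with a fixed probability density, then $\Lambda_\tau$ converges in distribution to the $\mathrm{SL}_2(\mathbb R)$-invariant random lattice $\Lambda$ of area $r_0$ [15]. Theorem 1 and the continuity of $\Phi_\kappa$ give

$$
S_\kappa-\ln s_1\ \longrightarrow\ \Phi_\kappa(\Lambda)\quad\text{in distribution}.
\tag{4.7}
$$

The equidistribution theorem also shows that every lattice of area $r_0$ is a limit of lattices $\Lambda_\tau$.

### D. Maximum entanglement

In the same limit,

$$
\max_\tau S=\ln s_1+\max_{\operatorname{area}\Lambda=r_0}\Phi_1(\Lambda)+o(1).
\tag{4.8}
$$

The lower bound follows from density and continuity. For the upper bound, (4.1) prevents the lattices at maximizing times from having arbitrarily short vectors. By Mahler's compactness criterion they have a convergent subsequence, whose limit attains the maximum of $\Phi_1$.

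For the purity the optimization can be completed. Let $A$ be the hexagonal lattice of unit area. Montgomery [16] proved that, among planar lattices of any given area, $\Theta$ is minimized by the hexagonal lattice and only by it.

**Theorem 3.** *Uniformly in $r$,*

$$
\min_\tau\operatorname{Tr}\rho^2=\frac{\Theta(\sqrt r\,A)}{s_1}\,\big[1+O(1/s)\big].
\tag{4.9}
$$

*This value is attained, within the stated error, at $\tau=2/L$, where $L$ is the odd integer nearest to $(2\sqrt3R)^{1/2}$. If $r\to r_0\in(0,\infty)$, any positive times at which $S_2$ is within $o(1)$ of its maximum satisfy $\tau\ge(1-o(1))\,2/L$.*

*Proof.* The lower bound follows from (3.6), (3.7) and Montgomery's theorem.

At $\tau=2/L$, the pairs $(u,v)=(1,0)$ and $((L-1)/2,1)$ give the following basis of $\Lambda_\tau/\sqrt r$:

$$\Big(\frac1{\sqrt R},\frac{2\sqrt R}L\Big),\qquad\Big(\frac{L-1}{2\sqrt R},-\frac{\sqrt R}L\Big).$$

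Up to $O(R^{-1/2})$, this is the hexagonal basis $(0,h_0)$, $(\sqrt3h_0/2,-h_0/2)$, with $h_0^2=2/\sqrt3$. Hence $\Theta(\Lambda_\tau)\le\Theta((1-\epsilon)\sqrt rA)$ for some $\epsilon=O(1/s)$. Poisson summation shows that $\xi^2\Theta(\xi A)$ increases with $\xi$. Therefore $\Theta(\Lambda_\tau)\le(1-\epsilon)^{-2}\Theta(\sqrt rA)$, which proves (4.9).

At asymptotically optimal times $\Theta$ is bounded. By Mahler's criterion and uniqueness, every limit of $\Lambda_\tau$ is then hexagonal, with shortest length $h_0\sqrt{r_0}$. Since $(1/s_1,s_2\tau)\in\Lambda_\tau$, we obtain $s_2\tau\ge h_0\sqrt{r_0}-o(1)$. This is the last assertion. ∎

For two spins $j$ with $|\gamma|=1$,

$$\max_\tau S_2=\tfrac12\ln(2\pi j)-\ln\Theta(A)+O(j^{-1/2}),$$

where $\Theta(A)=1+6e^{-2\pi/\sqrt3}+\dots\approx1.1596$. The optimum is first reached at $\chi_3t\sim(4\pi/\sqrt3\,j)^{1/2}$, the denominator being $\sqrt3\,j$.

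Jensen's inequality gives $\Phi_2\le\Phi_1\le-\int w\ln w$. The maximum of $\Phi_1$ in (4.8) thus lies between $-\ln\Theta(\sqrt{r_0}A)$ and $\frac12\ln(e/2)$.

## V. Entangled squeezed states

We now fix Bargmann indices $k_1,k_2>0$ and let $|\eta_i|\to1$ in two Perelomov states. This includes the pair $k_1=1/4$, $k_2=3/4$ proposed for study in [1]. The number distributions are no longer close to Gaussian. In this section we define $s_i=|\eta_i|^2/(1-|\eta_i|^2)$, and constants may depend on $k_1,k_2$.

**Theorem 4.** *There is a continuous function $\Phi^{k_1k_2}$ of planar lattices such that, uniformly in $\tau$ as $s\to\infty$,*

$$
S=\ln s_1+\Phi^{k_1k_2}(\Lambda_\tau)+o(1).
\tag{5.1}
$$

*Equation (4.1) also holds.*

*Proof.* Let $w_i(x)=x^{2k_i-1}e^{-x}/\Gamma(2k_i)$ for $x>0$. Then $P$ is the law of a Poisson variable $N$ with random mean $s_1X$, where $X$ has density $w_1$. Equivalently,

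$$s_1P_n=\int w_1\varpi_n\,dx,\qquad \varpi_n(x)=s_1e^{-s_1x}(s_1x)^n/n! .$$

Each $\varpi_n$ is a probability density, and $\sum_n\varpi_n=s_1$. Jensen's inequality therefore gives

$$
H(P)\ge\ln s_1+h(w_1),\qquad h(w)=-\int w\ln w .
\tag{5.2}
$$

Let $G_\epsilon$ be the centered normal density of variance $\epsilon^2$, and put $w_i^\epsilon=w_i*G_\epsilon$. These are Schwartz densities. Section III A defines from them a continuous function $\Phi_1^\epsilon$, and the identity (3.8) holds for them.

Let $B$ be the distribution with $B_n\propto G_\epsilon(n/s_1)$. The mean of $|N-s_1X|$ is at most $\sqrt{2k_1s_1}$. So $P*B$ is within $C_\epsilon s_1^{-1/2}$ in $\ell^1$ of the profile $P^x$ sampled from $w_1^\epsilon$, for every $x\in[0,1]$.

By part (a) of the Lemma, replacing $P*B$ by the normalized $P^x$ changes $E$ and $H$ by $o(1)$. A Riemann sum then gives $H(P*B)=\ln s_1+h(w_1^\epsilon)+o(1)$. By part (c) and (5.2), replacing $P$ by $P*B$ changes $E$ by at most $h(w_1^\epsilon)-h(w_1)+o(1)$. Treating $Q$ in the same way and applying (3.8), we find

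$$
\limsup_{s\to\infty}\ \sup_\tau\big|S-\ln s_1-\Phi_1^\epsilon(\Lambda_\tau)\big|\le\delta_\epsilon,\qquad \delta_\epsilon=\sum_{i=1}^2\big[h(w_i^\epsilon)-h(w_i)\big].
$$

Differential entropy is upper semicontinuous under $L^1$ convergence with convergent second moments. Hence $\delta_\epsilon\to0$ as $\epsilon\to0$.

Every lattice is a limit of lattices $\Lambda_\tau$ with $s\to\infty$, so $|\Phi_1^\epsilon-\Phi_1^{\epsilon'}|\le\delta_\epsilon+\delta_{\epsilon'}$ everywhere. The uniform limit $\Phi^{k_1k_2}$ is continuous and satisfies (5.1).

Finally, let $P'$ be the Poisson distribution of width $s_1$. Applying part (c) twice gives

$$|E(P)-E(P')|\le H(P*P')-\min\{H(P),H(P')\}.$$

The variance of $P*P'$ is $O(s_1^2)$, and both $H(P)$ and $H(P')$ are at least $\ln s_1-C$. The right side is therefore bounded. The same holds for $Q$, so (4.1) follows from the oscillator case. ∎

Consequently (4.6), with $R$ in place of $j$ and $r$ fixed, holds for squeezed states. So do the von Neumann statements (4.7) and (4.8), with $\Phi^{k_1k_2}$ in place of $\Phi_1$.

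## VI. Conclusions

The one-ebit states of [1] occur at a single dip of an entanglement curve that we have now determined at every time, for large number spread and unequal representations. The curve depends on time only through a planar lattice. Short lattice vectors produce the dips, and rational approximation controls the growth at a fixed time. The hexagonal lattice gives the smallest purity.

For the von Neumann entropy we have characterized the maximum by (4.8) and bounded it, but we have not identified the maximizing lattice. The effect of decoherence also remains to be studied.

## Appendix A: Gaussian approximation of the number distributions

Let $\mu$ and $\sigma^2$ be the mean and variance of $P$. Put $G(z)=\sum_nP_ne^{(n-\mu)z}$, with $z=\beta+i\theta$. For $|\beta|\le1/\sigma$ and large $\sigma$, all four families satisfy

$$
\ln G(z)=\tfrac12\sigma^2z^2+O(\sigma^2|z|^3)\qquad(|z|\le c),
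\tag{A1}
$$

$$
|G(z)|\le G(\beta)\,e^{-c\sigma^2\theta^2}\qquad(|\theta|\le\pi).
\tag{A2}
$$

The binomial distribution is the law of a sum of independent Bernoulli variables. So is the Barut-Girardello distribution. Indeed, its generating function is proportional to $\prod_l(1+4|\eta|^2\xi/x_l^2)$, where the $x_l$ are the positive zeros of the Bessel function $J_{2k-1}$.

For one Bernoulli variable with mean $u$, the third derivative of $\ln(1-u+ue^z)$ is $O(u(1-u))$ for $|z|\le1/2$. Also,

$$\frac{|1-u+ue^z|^2}{(1-u+ue^\beta)^2}\le1-4e^{-|\beta|}u(1-u)\sin^2\frac\theta2 .$$

Combining these bounds over the independent variables gives (A1) and (A2).

For the Poisson and Perelomov distributions, $\ln G=\sum_{l\ge1}c_l(e^{lz}-1-lz)$. In the first case only $c_1=|\alpha|^2$ is nonzero. In the second, $c_l=2k|\eta|^{2l}/l\le c_1\eta_0^{2l-2}$. This geometric decay gives (A1) and $\sigma^2\asymp c_1$. Moreover $|G(z)|/G(\beta)\le\exp[-c_1e^\beta(1-\cos\theta)]$, which gives (A2).

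Use (A1) for $|\theta|$ below a small constant, and (A2) for the remaining $\theta$. This yields

$$|G(z)-e^{\sigma^2z^2/2}|\le C\sigma^{-1}e^{-c\sigma^2\theta^2}\qquad(|\theta|\le\pi).$$

Fourier inversion in $\theta$ now gives

$$e^{\beta(n-\mu)}\Big|P_n-\frac{e^{-(n-\mu)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\Big|\le C\sigma^{-2},$$

since the Gaussian integral over $|\theta|>\pi$ is exponentially small. Choose $\beta=\pm1/\sigma$ with the sign of $n-\mu$. Then translate $P$ so that $|\mu|\le1$, and use $|w'(x)|\le Ce^{-|x|}$ to move the center to $-x$. This proves (3.9).

## Appendix B: Multiparticle entangled coherent states

Let the two parties hold $d_1$ and $d_2$ particles, each in a coherent state as in Section II. Collect their widths in diagonal matrices $\Sigma_1,\Sigma_2$, and let $s$ be the smallest width. A general number coupling between the parties produces the phase $e^{-2\pi i\,n\cdot Tm}$, where $T$ is a real $d_2\times d_1$ matrix. Define

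$$\Lambda_T=\{(\Sigma_1^{-1}u,\ \Sigma_2(Tu-v)):u\in\mathbb Z^{d_1},\ v\in\mathbb Z^{d_2}\}.$$

This lattice has covolume $r=\det\Sigma_2/\det\Sigma_1$. In (3.2), take $w_i$ to be the product of $d_i$ copies of $w$, and integrate $x$ over $\mathbb R^{d_1}$. Then, uniformly in $T$,

$$
S_\kappa=\ln\det\Sigma_1+\Phi_\kappa(\Lambda_T)+o(1),
\tag{B1}
$$

with the errors of Theorem 1 and constants depending on $d_1,d_2$. Again $\Phi_2=-\ln\Theta$.

To see this, note that the calculation in Section III B applies with vector indices, offsets in unit cubes, and $\det\Sigma_1$ in place of the prefactor $s_1$. As a function of any one particle's distribution, the opposite party's reduced state has the form $\rho[P]$. Here $\varrho$ is the mixture over the remaining particles. The Lemma allows mixed $\varrho$, so the distributions can be replaced one at a time.

Now let $s\to\infty$ with $r\to r_0\in(0,\infty)$. Kleinbock and Weiss [15] proved that, for $T$ with a fixed density, $\Lambda_T$ converges in distribution to the invariant random lattice of covolume $r_0$. Hence (4.7) extends to (B1), and every lattice of covolume $r_0$ is a limit of lattices $\Lambda_T$. It follows that

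$$
\min_T\operatorname{Tr}\rho^2=\frac{1+o(1)}{\det\Sigma_1}\ \min_{\operatorname{covol}\Lambda=r_0}\Theta(\Lambda).
\tag{B2}
$$

In dimensions 8 and 24, the rescaled $E_8$ and Leech lattices minimize $\Theta$ at every covolume [17]. This determines the optimum for $d_1+d_2=8$ and $24$.

For example, take four particles on each side, all of width $s$. The theta series of $E_8$ is the Eisenstein series $E_4$, so

$$\min_T\operatorname{Tr}\rho^2\sim E_4(i)\,s^{-4}=\frac{3\,\Gamma(1/4)^8}{(2\pi)^6}\,s^{-4}\approx1.456\,s^{-4}.$$

Four separately optimized pairs reach only $\Theta(A)^4s^{-4}\approx1.808\,s^{-4}$.
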